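# Bicriteria capacitated covering by one threshold and one rescaling

Claude

*Autonomous unpublished manuscript*

## Abstract

Kao, Tu and Lee gave a bicriteria algorithm for weighted vertex cover with hard capacities on hypergraphs of rank $f$. It exceeds the available multiplicities by a factor of at most $k$, and its cost is at most $(1+\frac1{k-1})(f-1)$ times the optimum. Their proof uses a primal–dual algorithm with a recursive maximum-flow subroutine.

We give a proof of less than a page. The algorithm solves the natural linear program, discards the vertices below a threshold, and scales the remaining assignment by a common factor. The same proof handles non-integer $k>1$.

We also correct the range of the theorem. It holds for $k\le f$, a condition that the original proof uses without stating. The statement without this condition is equivalent to $\mathrm P=\mathrm{NP}$. For $k\ge f$ we obtain ratio $f$, which matches the hardness of ordinary vertex cover.

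## 1. Problem, previous work and results

An instance consists of a hypergraph $(V,E)$ whose edges have size at most $f$, where $f\ge2$. (The case $f=1$ is trivial.) Each edge $e$ has a demand $d_e$. Each vertex $v$ has a weight $w_v$, a capacity $c_v$ and an integer multiplicity bound $m_v$. All data are nonnegative, and are rational when running time is discussed.

A *cover* is a family of real numbers $h_{ev}\ge0$, indexed by $v\in e\in E$, such that $\sum_{v\in e}h_{ev}\ge d_e$ for every edge $e$. It uses $N_v(h)$ copies of $v$, where $N_v(h)$ is the least integer $N\ge0$ with $\sum_{e\ni v}h_{ev}\le c_vN$. Its cost is $\sum_v w_vN_v(h)$.

We assume that some cover satisfies $N_v(h)\le m_v$ for all $v$, and write $\mathrm{OPT}$ for the least cost of such a cover. An *augmented $(k,\gamma)$-cover* is a cover with $N_v(h)\le km_v$ for all $v$ and with cost at most $\gamma\cdot\mathrm{OPT}$.

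We use the standard relaxation [1, 5, 9]: minimize $\sum_v w_vx_v$ subject to

$$
\sum_{v\in e}h_{ev}\ge d_e,\qquad
\sum_{e\ni v}h_{ev}\le c_vx_v,\qquad
0\le h_{ev}\le d_ex_v,\qquad
0\le x_v\le m_v .
$$

Its value $\mathrm{LP}$ is at most $\mathrm{OPT}$. To see this, take an optimal cover, truncate each $h_{ev}$ at $d_e$, and set $x_v=N_v(h)$.

### Previous work

Without augmentation, the weighted problem is as hard as set cover, even on graphs (Chuzhoy and Naor [1]). The unweighted problem has an $f$-approximation (Kao [8], Wong [16]). For weighted graphs with unlimited multiplicities, ratio 2 was obtained by a primal–dual method (Guha et al. [5]) and by dependent rounding (Gandhi et al. [3]).

For the weighted problem with $m_v=1$, Grandoni et al. [4] gave an algorithm that yields an augmented $(f,f^2)$-cover when every copy is paid for. The best bicriteria result I know is the following.

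> **Kao, Tu and Lee [9, Theorem 1], as stated there.** For any integer $k\ge2$, an augmented $\big(k,(1+\frac1{k-1})(f-1)\big)$-cover can be computed in polynomial time.

Theirs is also the only proof I know. It maintains four families of dual variables and postpones some assignments, which it later resolves by recursive maximum-flow computations. It then reassigns demand and bounds the cost by a charging scheme. The analysis takes eight lemmas and a proposition.

### What is new

Throughout, let
$$\rho=\Big(1+\frac1{k-1}\Big)(f-1).$$

**Theorem 1.** *Let $k$ be rational with $1<k\le f$. A deterministic polynomial-time algorithm finds a cover that uses at most $\lceil km_v\rceil$ copies of each vertex $v$ and costs at most $\rho\cdot\mathrm{LP}$.*

We have $\rho\ge f$ exactly when $k\le f$, with equality at $k=f$. Applying Theorem 1 with $\min\{k,f\}$ in place of $k$ therefore gives the following.

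**Corollary 2.** *For every integer $k\ge2$, an augmented $(k,\max\{\rho,f\})$-cover can be computed in deterministic polynomial time.*

The contributions are these.

1. **A short proof.** For $2\le k\le f$ we obtain exactly the guarantee of [9], for arbitrary weights, demands, capacities and multiplicities. The only outside fact used is that linear programs can be solved in polynomial time. The proof uses no duality, flows or properties of extreme points.
2. **Non-integer augmentation.** For example, for rational $0<\varepsilon\le1$, allowing $\lceil(1+\varepsilon)m_v\rceil$ copies gives ratio $(1+1/\varepsilon)(f-1)$.
3. **The correct range, and tightness.** For $k>f$ we prove ratio $f$, not the smaller ratio stated in [9]. Section 3 shows that the proof in [9] fails in this range, and that its unrestricted statement would imply $\mathrm P=\mathrm{NP}$. It also shows that $\max\{\rho,f\}$ is the best possible ratio relative to $\mathrm{LP}$ for all integers $k,f\ge2$.

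The basic tools are classical. Threshold rounding for vertex cover is due to Hochbaum [6]. Discarding part of a fractional assignment and rescaling the rest is the filtering method of Lin and Vitter [13]. Shmoys, Tardos and Aardal [15] chose a filtering parameter at random. Multiplicity guarantees of the form $\lceil(1+\varepsilon)m_v\rceil$ appear in Kolliopoulos and Young [12]. The new observation is Step 3 below: when the threshold and the scale vary together, rounding up to whole copies causes no further loss in the ratio.

## 2. Proof of Theorem 1

We use two facts about $\rho$:
$$\rho\ge f,\qquad \frac{f-1}{\rho}=1-\frac1k .$$

Let $(x,h)$ be an optimal solution of the linear program, and put $y_v=\rho x_v$. For $\theta\in[0,1)$, *discard* every vertex with $y_v\le\theta$ and rescale the others:

$$
s=1-\frac{(f-1)\theta}{\rho}>\frac1k,
\qquad
h^\theta_{ev}=
\begin{cases}
0 & \text{if } y_v\le\theta,\\
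h_{ev}/s & \text{if } y_v>\theta .
\end{cases}
$$

**Step 1: $h^\theta$ is a cover.** Fix an edge $e$ with $d_e>0$. Each discarded vertex $v\in e$ has
$$h_{ev}\le d_ex_v\le d_e\theta/\rho<d_e/f .$$
Since $\sum_{v\in e}h_{ev}\ge d_e$, not all vertices of $e$ are discarded, so at most $f-1$ are. The remaining vertices carry at least $d_e-(f-1)d_e\theta/\rho=sd_e$ before rescaling, and hence at least $d_e$ afterwards.

**Step 2: multiplicities.** The load of $v$ in $h^\theta$ is at most $c_vx_v/s$. Hence
$$N_v(h^\theta)\le\lceil x_v/s\rceil\le\lceil km_v\rceil .$$

**Step 3: average cost.** Since $\rho\ge f\ge2$,
$$\rho s=\rho-(f-1)\theta\ \ge\ 1+(f-1)(1-\theta)\ \ge\ 2-\theta .$$
Step 2 therefore gives $N_v(h^\theta)\le\lceil y_v/(2-\theta)\rceil$. We claim that

$$
N_v(h^\theta)\le B_v(\theta):=
\begin{cases}
\mathbf 1[\theta<y_v] & \text{if } y_v<1,\\
\lfloor y_v+\theta\rfloor & \text{if } y_v\ge1 .
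\end{cases}
$$

- Suppose $y_v<1$. Then $v$ is discarded unless $\theta<y_v$. In that case one copy suffices, because $y_v<2-\theta$.
- Suppose $y_v\ge1$, and let $j=\lfloor y_v+\theta\rfloor\ge1$. Then $y_v<j+(1-\theta)\le j(2-\theta)$, so $j$ copies suffice.

In both cases the mean of $B_v(\theta)$ over $\theta\in[0,1)$ is exactly $y_v$. Thus the cost of $h^\theta$ is at most $B(\theta):=\sum_vw_vB_v(\theta)$, and the mean of $B$ is $\sum_vw_vy_v=\rho\cdot\mathrm{LP}$.

**Step 4: choosing $\theta$.** Put $t_v=y_v$ if $y_v<1$, and $t_v=\lceil y_v\rceil-y_v$ otherwise. The function $B_v$ is constant on $[0,t_v)$ and on $[t_v,1)$. So $B$ attains its minimum on the set $T=\{0\}\cup\{t_v:v\in V\}$, and this minimum is at most the mean.

The algorithm returns the cheapest of the at most $|V|+1$ covers $h^\theta$ with $\theta\in T$. This takes polynomial time, and the cost is at most $\rho\cdot\mathrm{LP}$. ∎

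**Remark (integer assignments).** We use real assignments, as in the introduction of [9]. If demands and capacities are integers, the output can also be made integral. Fix the copy numbers $N_v$ found above. The constraints $\sum_{v\in e}h_{ev}\ge d_e$, $\sum_{e\ni v}h_{ev}\le c_vN_v$ and $h\ge0$ form a feasible transportation problem with integer data. One maximum-flow computation gives an integer solution, which uses no additional copies.

## 3. The range $k>f$, and tightness

Nothing in this section is needed for Theorem 1.

The last step of the proof in [9], in its Lemma 11, multiplies the upper bound of its Lemma 10 by $f-k$. This preserves the inequality only when $k\le f$. The next two propositions show that the gap cannot be repaired.

An ordinary weighted vertex cover instance becomes an instance of our problem by setting $d_e=1$, $c_v=|E|$ and $m_v=1$. The vertices used by any cover form a vertex cover, however many copies are allowed. Conversely, every vertex cover gives a cover that uses at most one copy of each of its vertices. So $\mathrm{OPT}$ is the minimum weight of a vertex cover.

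**Proposition 3.** *Fix integers $k>f\ge2$. A polynomial-time algorithm for augmented $(k,\rho)$-covers would approximate weighted vertex cover in $f$-uniform hypergraphs within the constant $\rho<f$. The statement of [9], taken over all integers $k,f\ge2$, is equivalent to $\mathrm P=\mathrm{NP}$.*

*Proof.* The first assertion follows from the embedding just described. For $f=2$ and $k=4$ it gives ratio $4/3$ for vertex cover in graphs. Dinur and Safra [2] proved that approximating this problem within any constant below $10\sqrt5-21\approx1.36$ is NP-hard. So the statement implies $\mathrm P=\mathrm{NP}$.

Conversely, the decision version of our problem is in NP, because a vector of copy numbers can be checked by linear programming. If $\mathrm P=\mathrm{NP}$, an optimal cover can therefore be found in polynomial time. It is an augmented $(k,\rho)$-cover, since $\rho\ge1$. ∎

More generally, Khot and Regev [11] showed that, assuming the Unique Games Conjecture, vertex cover in $f$-uniform hypergraphs is NP-hard to approximate within any constant below $f$. Under that assumption, Corollary 2 is optimal for every $k\ge f$. Recent preprints give this hardness without the assumption for $f\ge4$ [10, Theorem 1.6] and for $f=2$ [14].

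Both our proof and that of [9] compare the cost with the linear program. For this comparison our ratio is optimal, with no complexity assumption.

**Proposition 4.** *Let $k,f\ge2$ be integers and let $\gamma<\max\{\rho,f\}$. There is a feasible instance of rank $f$ in which every cover with $N_v(h)\le km_v$ for all $v$ costs more than $\gamma\cdot\mathrm{LP}$.*

*Proof.* First embed the complete $f$-uniform hypergraph on $n$ vertices with unit weights. Setting $x_v=h_{ev}=1/f$ shows that $\mathrm{LP}\le n/f$. Every cover costs at least $n-f+1$. The quotient of these bounds tends to $f$ as $n\to\infty$.

Next fix a rational $a$ with $0<a<1/k$. Take a set $U$ of $n$ vertices, each of weight 1 and capacity $\binom n{f-1}$. For every $(f-1)$-subset $A\subseteq U$, add a new vertex $z_A$ of weight 0 and capacity $a$, and an edge $A\cup\{z_A\}$ of demand 1. All multiplicity bounds are 1. The instance is feasible, since $U$ alone can serve all edges.

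For a fractional solution, put $x_{z_A}=1$, and put $x_u=(1-a)/(f-1)$ for $u\in U$. Let each edge $A\cup\{z_A\}$ send $a$ to $z_A$ and $x_u$ to each $u\in A$. This shows that $\mathrm{LP}\le n(1-a)/(f-1)$.

On the other hand, $k$ copies of $z_A$ have total capacity $ka<1$. Any cover within the augmented bounds must therefore use a vertex of every $A$. It leaves at most $f-2$ vertices of $U$ unused, so it costs at least $n-f+2$. As $n\to\infty$ and $a\to1/k$, the quotient of these bounds tends to $(f-1)/(1-1/k)=\rho$. ∎

## References

1. J. Chuzhoy and J. Naor. Covering problems with hard capacities. *SIAM J. Comput.* 36 (2006).
2. I. Dinur and S. Safra. On the hardness of approximating minimum vertex cover. *Ann. of Math.* 162 (2005).
3. R. Gandhi, S. Khuller, S. Parthasarathy and A. Srinivasan. Dependent rounding and its applications to approximation algorithms. *J. ACM* 53 (2006), 324–360.
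4. F. Grandoni, J. Könemann, A. Panconesi and M. Sozio. A primal-dual bicriteria distributed algorithm for capacitated vertex cover. *SIAM J. Comput.* 38 (2008).
5. S. Guha, R. Hassin, S. Khuller and E. Or. Capacitated vertex covering. *J. Algorithms* 48 (2003), 257–270.
6. D. S. Hochbaum. Approximation algorithms for the set covering and vertex cover problems. *SIAM J. Comput.* 11 (1982).
7. M.-J. Kao, H.-L. Tu and D. T. Lee. $O(f)$ bi-criteria approximation for capacitated covering with hard capacities. *Algorithmica* 81 (2019), 1800–1817. This is the journal version of [9]; I have not seen its text.
8. M.-J. Kao. Iterative partial rounding for vertex cover with hard capacities. SODA 2017; arXiv:1606.08667.
9. M.-J. Kao, H.-L. Tu and D. T. Lee. $O(f)$ bi-approximation for capacitated covering with hard capacities. ISAAC 2016; arXiv:1609.02640. All numbering and comments above refer to the arXiv version, not to [7].
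10. Karthik C. S. and D. Minzer (communicators). Improved multilayered PCPs and hypergraph vertex cover. arXiv:2609.06775 (2026).
11. S. Khot and O. Regev. Vertex cover might be hard to approximate to within $2-\varepsilon$. *J. Comput. System Sci.* 74 (2008).
12. S. G. Kolliopoulos and N. E. Young. Approximation algorithms for covering/packing integer programs. *J. Comput. System Sci.* 71 (2005).
13. J.-H. Lin and J. S. Vitter. $\varepsilon$-approximations with minimum packing constraint violation. STOC 1992.
14. OpenAI. The factor-two hardness threshold for vertex cover. Preprint, September 2026, github.com/openai/math.
15. D. B. Shmoys, É. Tardos and K. Aardal. Approximation algorithms for facility location problems. STOC 1997.
16. S. C.-W. Wong. Tight algorithms for vertex cover with hard capacities on multigraphs and hypergraphs. SODA 2017; arXiv:1606.07861.
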